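\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\asos}{\alpha_{\mathrm{SoS}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Elementary Certificates for Independence Number\\ in Semirandom Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how small a bound on the independence number of a semirandom
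$\ell$-uniform hypergraph can be certified in polynomial time. Kothari, Louis,
Paul and Raghavendra \cite{KLPR26} showed that degree-$2\ell$ Sum-of-Squares
(SoS) certifies a bound close to $\sqrt n/p^{1/\ell}$. Their proof has three
cases, each with its own matrix concentration theorem, and one of these
theorems comes from free probability.

We give a short, self-contained proof that treats all arities and all densities
together. It uses no matrix concentration theorem, only a count of closed walks.
The resulting bound is
$O_\ell\big(\sqrt n/p^{1/\ell}+(\log n)^{1/\ell}/p^{2/\ell}\big)$. This equals
the bound of \cite{KLPR26} for even $\ell$, and improves it for sparse
hypergraphs of odd arity.
\end{abstract}

\section{Introduction}

A set of vertices in a hypergraph $H=(V,E)$ is \emph{independent} if none of
its subsets is a hyperedge, and $\alpha(H)$ denotes the largest size of such a
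set. When $H$ is random, a union bound shows that $\alpha(H)$ is typically
small. That argument gives no efficient way to verify the conclusion for the
hypergraph at hand, and the bounds that are known to be verifiable are much
larger.

Certificates for random hypergraphs were first obtained through random XOR
formulas \cite{CGL07,AOW15}. For arity $\ell$ and density $p$, Guruswami,
Kothari and Manohar \cite{GKM22} then certified
$\sqrt n\,\mathrm{polylog}(n)/p^{2/\ell}$ by a spectral method. Kothari, Louis,
Paul and Raghavendra \cite{KLPR26} reached $\sqrt n/p^{1/\ell}$, up to
logarithmic losses at small $p$. They conjecture that this is the computational
threshold, and support the conjecture with low-degree lower bounds. We reprove
their main theorem, with two gains.
\begin{enumerate}
\item \textbf{One Elementary Proof.} The argument does not split according to
the parity of $\ell$ or the size of $p$. Its only probabilistic tools are the
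inequalities of Markov and Jensen and a union bound.
\item \textbf{No Loss at Odd Arity.} The bound that \cite{KLPR26} proves for
even $\ell$ holds for every $\ell$.
\end{enumerate}

\subsection{Our Models and Results}

The models are those of \cite{KLPR26}. Throughout, $V=[n]$, the arity
$\ell\ge2$ is fixed, $n\ge18$, and $p\in(0,1]$ may depend on $n$.

\begin{definition}[Random and Semirandom Hypergraphs]
In $\cH_0(n,\ell,p)$, the $\ell$-subsets of $V$ become hyperedges
independently, each with probability $p$. In $\cH_1(n,\ell,p)$, an adversary
sees a sample from $\cH_0(n,\ell,p)$ and then adds any hyperedges it wishes.
\end{definition}

\begin{definition}[Refutation Algorithm]
A refutation algorithm maps every $\ell$-uniform hypergraph $H$ on $V$ to a
number $k$ with $\alpha(H)\le k\le n$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a refutation algorithm with running time $n^{O(\ell)}$ whose output on
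$H\sim\cH_1(n,\ell,p)$ satisfies, with probability at least $1-2/n$,
\[
 k\le O_\ell\left(\frac{\sqrt n}{p^{1/\ell}}
      +\frac{(\log n)^{1/\ell}}{p^{2/\ell}}\right).
\]
In particular, $k=O_\ell(\sqrt n/p^{1/\ell})$ whenever
$p\ge n^{-\ell/2}\log n$.
\end{theorem}

The table lists the three cases of \cite[Theorem 4]{KLPR26}, where
$p^\star=(\log n)^{5/2}/\sqrt n$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\toprule
\textbf{Case} & \textbf{Bound in \cite{KLPR26}} & \textbf{Tool used there}\\
\midrule
$\ell$ even
 & $\sqrt n\,p^{-1/\ell}+(\log n)^{1/\ell}p^{-2/\ell}$
 & Independent entries \cite{BvH16}\\
$\ell$ odd, $p\ge p^\star$
 & $\sqrt n\,p^{-1/\ell}$
 & Matrix chaos \cite{BLNvH25}\\
$\ell$ odd, $p\le p^\star$
 & $\sqrt n\,(\log n)^{1/(2\ell)}p^{-1/\ell}+(\log n)^{3/\ell}p^{-2/\ell}$
 & Matrix Bernstein and \cite{BvH16}\\
\bottomrule
\end{tabular}
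\end{center}

Theorem~\ref{thm:main} coincides with the first row. It implies the second
because $p^\star\ge n^{-\ell/2}\log n$, and it improves both terms of the
third. The formal statement in \cite[Section 4]{KLPR26} concerns degree-$2\ell$
pseudo-expectations and switches regimes at $(\log n)^2/\sqrt n$. It follows in
the same way from Theorem~\ref{thm:formal} below, which uses the same
relaxation at the same degree.

\begin{remark}
This closes the gap between the two parities noted in \cite[Remark 7]{KLPR26}.
In the window $n^{-\ell/2}\ll p\ll n^{-\ell/2}\log n$ our second term
dominates, so there we do not reach the conjectured threshold. The low-degree
lower bound and the recovery algorithm of \cite{KLPR26} are separate results,
which we do not reprove.
\end{remark}

\subsection{Motivation and Related Works}

\paragraph{Certifying Independent Sets in Random Hypergraphs.}
The closest work is \cite{KLPR26}, and our reduction to a matrix norm follows
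theirs. We keep their relaxation, their slices of the centered adjacency
tensor, and their treatment of the adversary. Several of these ingredients are
older. Applying Cauchy--Schwarz across slices appears in \cite{CGL07,AOW15},
and setting aside the squared terms appears in \cite{HSS15,AOW15}. Bounding
vector norms by the size of the independent set, rather than by $n$, underlies
\cite{GKM22}. What we replace is the analysis of the matrix. For dense odd
hypergraphs, \cite{KLPR26} derives a moment version of an inequality from
\cite{BLNvH25}, which in turn rests on \cite{BBvH23,BvH24}.

\paragraph{Refutation without Logarithmic Factors.}
Logarithmic losses in refuting random XOR formulas of odd arity were removed by
d'Orsi and Trevisan \cite{dT23}, using non-backtracking walks. At higher SoS
degree they were removed in \cite{SH26,ZRL26}, using normalized Kikuchi
matrices. Those results bound a polynomial uniformly over the hypercube. A
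bound of that kind, used in place of our Lemma~\ref{lem:sos}, gives only
$n^{3/4}/p^{1/(2\ell)}$. Chan, d'Orsi and Xu \cite{CdX26} refute general random
constraint satisfaction problems without literals, losing a factor
$\sqrt{\log n}$ in the density at odd order.

\paragraph{Matrix Norm Bounds.}
Encoding a closed walk step by step goes back to F\"uredi and Koml\'os
\cite{FK81}. Sums over shapes of walks of logarithmic length appear in
\cite{BvH16,BBK20}. Like \cite{ZRL26}, we take the length to be a small
multiple of the logarithm of the dimension. Pisier \cite{Pis14}, building on
Haagerup and Thorbj{\o}rnsen \cite{HT99}, bounds sums of Kronecker products of
Gaussian matrices by decoupling and then factoring the trace. Our
Lemma~\ref{lem:kron} is a sparse analogue of that argument. Lancien and Youssef
\cite{LY23} study such sums for non-Gaussian matrices, using sharp matrix
concentration. What we add is the count of colors in \eqref{eq:colors}, and a
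short encoding of walks based on bridges.

\section{Technical Overview}

Let $F(x)=\sum_{|e|=\ell}(p-\mathbf 1_{e\in E})\prod_{u\in e}x_u$ and
$X=\sum_ux_u$. If $x$ is the indicator of an independent set, then
$F=p\binom X\ell$ and $\norm x^2=X$. So an SoS proof of
$F^2\le\lambda\norm x^{2\ell}$ should certify
$X\lesssim(\lambda/p^2)^{1/\ell}$. Our target is
$\lambda\approx pn^{\ell/2}+\log n$.

\paragraph{Two Walks Share Their Colors.}
View an $\ell$-set as an edge between two $\lfloor\ell/2\rfloor$-tuples,
colored by the leftover vertex if there is one. There are
$N=n^{\lfloor\ell/2\rfloor}$ tuples and $m\in\{1,n\}$ colors. After
Cauchy--Schwarz and decoupling, $\lambda$ is essentially the norm of a sum
$\sum_cP_c\otimes Q_c$ over colors. Its trace moments count pairs of closed
walks with the same sequence of colors. If the walks have $a$ and $a'$ distinct
edges, this sequence has at most $m^{\min(a,a')}\le m^{a/2}m^{a'/2}$ possible
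values. The sum over pairs then becomes the square of a sum over single walks,
in a graph of effective degree $d=pN\sqrt m$. This equals $pn^{\ell/2}$ for
either parity.

\paragraph{Counting a Single Walk.}
A closed walk crosses each bridge equally often in the two directions, and
crossings toward the start are forced. The other edges lie on cycles. If there
are $t$ independent cycles, then at most $2t$ of those edges meet any vertex.
Over $2r$ steps they cost at most $(2t+1)^{2r}\le9^{rt}$, while the cycles save
a factor $N^t$. So cycles are harmless when $r$ is a small multiple of
$\log N$, and such an $r$ still captures the norm up to a constant.

\section{Technical Preliminaries}

We write $\norm\cdot$ for the Euclidean norm of a vector and the operator norm
of a matrix. For a set or tuple $S$ of vertices, $x_S$ is the product of the
corresponding variables; the empty product is $1$.

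For real polynomials, $f\preceq g$ means that $g-f$ is a sum of squares. Such
inequalities can be added, chained, and multiplied by a sum of squares.

\begin{fact}[Basic Sum-of-Squares Proofs]\label{fact:sos}
Let $w,w'$ be vectors of polynomials, and let $M$ be a real square matrix.
\begin{enumerate}
\item[(a)] $w^\top Mw\preceq\norm M\,\norm w^2$.
\item[(b)] $\langle w,w'\rangle^2\preceq\norm w^2\norm{w'}^2$.
\item[(c)] A univariate polynomial that is nonnegative on $\mathbb R$ is a sum
of squares.
\end{enumerate}
\end{fact}

Part (a) holds because $\norm MI-(M+M^\top)/2$ is positive semidefinite. Part
(b) is Lagrange's identity, and (c) follows by pairing conjugate roots.

\section{Sum-of-Squares Certificates in Semirandom Hypergraphs}

The indicators of independent sets of $H$ are the solutions of
\begin{equation}\label{eq:axioms}
 x_u^2-x_u=0\quad(u\in V),\qquad x_e=0\quad(e\in E).
\end{equation}
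A \emph{degree-$2\ell$ pseudo-expectation for $H$} is a linear functional $\pE$
on polynomials of degree at most $2\ell$ with three properties: $\pE[1]=1$; it
is nonnegative on sums of squares; and it vanishes on multiples of the
left-hand sides in \eqref{eq:axioms}. Let $\asos(H)$ be the maximum of
$\pE[X]$ over these functionals, where $X=\sum_ux_u$.

\begin{fact}\label{fact:agree}
If $f$ and $g$ have degree at most $2\ell$ and agree on the indicators of all
independent sets of $H$, then $\pE[f]=\pE[g]$.
\end{fact}
\begin{proof}
Make $f-g$ multilinear and delete every monomial that contains a hyperedge.
This changes neither its pseudo-expectation nor its values on independent sets.
What remains is a sum $\sum_Sb_Sx_S$ over independent sets $S$. If it were
nonzero, its value on a minimal $S$ with $b_S\ne0$ would be $b_S$, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:formal}
There is a constant $C_\ell$, depending only on $\ell$, such that the following
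holds with probability at least $1-2/n$ over $H\sim\cH_0(n,\ell,p)$. Every
degree-$2\ell$ pseudo-expectation for $H$ satisfies
\[
 \pE[X]\le C_\ell\left(\frac{\sqrt n}{p^{1/\ell}}
      +\frac{(\log n)^{1/\ell}}{p^{2/\ell}}\right).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:formal}]
The number $\asos(H)$ is the value of a semidefinite program of size
$n^{O(\ell)}$. As usual, the ellipsoid method \cite{GLS81} finds $k'$ with
$\asos(H)\le k'\le\asos(H)+1$ in time $n^{O(\ell)}$.\footnote{The method needs
a bounded feasible region containing a known ball. Take as variables the
moments $\pE[x_S]$ of nonempty independent sets with $|S|\le2\ell$. The only
constraint is that the matrix $(\pE[x_{S\cup T}])$, indexed by the $L$
independent sets of size at most $\ell$, be positive semidefinite. Its
$2\times2$ minors confine the variables to $[-1,1]$. For the uniform
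distribution on those $L$ sets it equals $ZZ^\top/L$, where $Z$ is their
inclusion matrix. By M\"obius inversion $Z^{-1}$ has entries in $\{0,\pm1\}$,
so the least eigenvalue is at least $L^{-3}$. Hence a ball of radius $L^{-4}$
around this point is feasible.}
Output $k=\min(k',n)$. Evaluation at an independent set is a
pseudo-expectation, so $k\ge\alpha(H)$ on every input. Each hyperedge added by
the adversary is one more constraint in \eqref{eq:axioms}, so it cannot
increase $\asos$. Thus the bound of Theorem~\ref{thm:formal} carries over to
$\cH_1(n,\ell,p)$.
\end{proof}

\section{Independence Number Certificates in Hypergraphs of Any Arity}

This section proves Theorem~\ref{thm:formal}. Write $\ell=2q+s$ with
$s\in\{0,1\}$, and set
\[
 N=n^q,\qquad m=n^s,\qquad d=pN\sqrt m=pn^{\ell/2}.
\]

\subsection{Sum-of-Squares Analysis for Random Hypergraphs}

For each $\ell$-set $e\subseteq V$, let $\xi_e=p-\mathbf 1_{e\in E}$, and let
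$F=\sum_e\xi_ex_e$. The variables $\xi_e$ are independent, with
$\E\xi_e=0$, $|\xi_e|\le1$ and $\E\xi_e^2\le p$.

List $e$ in increasing order and cut the list into three tuples $c(e)\in V^s$,
$i(e)\in V^q$ and $j(e)\in V^q$. We call $c(e)$ the \emph{color} of $e$. When
$s=0$, the only color is the empty tuple. Let $U_e$ be the $N\times N$ matrix
with a $1$ in position $(i(e),j(e))$ and zeros elsewhere. Define
\[
 A_c=\sum_{e:\,c(e)=c}\xi_eU_e,\qquad
 \Delta=\max_{i,j}\sum_cA_c[i,j]^2,\qquad
 M=\sum_{\substack{e\ne e'\\c(e)=c(e')}}\xi_e\xi_{e'}\,U_e\otimes U_{e'}.
\]
The triple $(c(e),i(e),j(e))$ determines $e$. So each $\xi_e$ fills exactly one
entry of one slice $A_c$, and all other entries are zero.

\begin{lemma}\label{lem:sos}
For every $H$, we have $F^2\preceq(\Delta+\norm M)\,\norm x^{2\ell}$.
\end{lemma}
\begin{proof}
Let $z=(x_i)_{i\in V^q}$, so that $F=\sum_cx_c\,(z^\top A_cz)$. Expand each
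square $(z^\top A_cz)^2$ over pairs $e,e'$, and separate the terms with $e=e'$.
By Fact~\ref{fact:sos}(a),
\[
 \sum_c(z^\top A_cz)^2
 =\sum_{i,j}\Big(\sum_cA_c[i,j]^2\Big)z_i^2z_j^2
   +(z\otimes z)^\top M(z\otimes z)
 \preceq(\Delta+\norm M)\,\norm z^4.
\]
Fact~\ref{fact:sos}(b) gives
$F^2\preceq\big(\sum_cx_c^2\big)\sum_c(z^\top A_cz)^2$. It remains to note that
$\sum_cx_c^2=\norm x^{2s}$ and $\norm z^4=\norm x^{4q}$.
\end{proof}

The randomness of $H$ enters only through the next statement, which is proved
in Section~\ref{sec:norm}.

\begin{proposition}\label{prop:norm}
There is an absolute constant $\kappa\ge1$ such that
$\Delta+\norm M\le\kappa(d+\log N)$ with probability at least $1-2/N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Put $\lambda=\kappa(d+\log N)$, and assume $\Delta+\norm M\le\lambda$. Since
$N\ge n$, this has probability at least $1-2/n$. On indicators of independent
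sets, $F=p\binom X\ell$ and $\norm x^2=X$. So Fact~\ref{fact:agree} and
Lemma~\ref{lem:sos} give
\[
 p^2\,\pE\bigg[\binom X\ell^2\bigg]=\pE[F^2]
 \le\lambda\,\pE\big[\norm x^{2\ell}\big]=\lambda\,\pE[X^\ell].
\]
With $K=\big((\ell!)^2\lambda/p^2\big)^{1/\ell}\ge1$, this says that
\[
 \pE\big[g(X/K)\big]\le0,\qquad\text{where}\quad
 g(y)=\prod_{j=0}^{\ell-1}\Big(y-\frac jK\Big)^2-y^\ell.
\]
The polynomial $g(y)-y$ is monic of even degree $2\ell$. Since $K\ge1$, its
coefficients are bounded in terms of $\ell$ alone. It is therefore at least
$-B_\ell$ on all of $\mathbb R$, for some $B_\ell>0$ depending only on $\ell$.
By Fact~\ref{fact:sos}(c), $y\preceq g(y)+B_\ell$. Substituting $y=X/K$ and
applying $\pE$, we get
\[
 \pE[X]\le B_\ell K
 =O_\ell\left(\Big(\frac{pn^{\ell/2}+\log n}{p^2}\Big)^{1/\ell}\right)
 =O_\ell\left(\frac{\sqrt n}{p^{1/\ell}}
      +\frac{(\log n)^{1/\ell}}{p^{2/\ell}}\right).\qedhere
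\]
\end{proof}

\subsection{Bounding the Operator Norm}\label{sec:norm}

Let $r\ge1$. A closed walk of length $2r$ in a loopless multigraph is an
alternating sequence of vertices and edges, with a specified start. Its
\emph{shape} is obtained by renaming the vertices $1,2,\dots$, and separately
the edges $1,2,\dots$, in order of first appearance. Parallel edges receive
different names.

Let $\cS_r$ be the set of shapes in which every edge is used at least twice. A
shape $\sigma\in\cS_r$ has $v(\sigma)$ distinct vertices and $a(\sigma)\le r$
distinct edges. Its \emph{excess} is $t(\sigma)=a(\sigma)-v(\sigma)+1\ge0$.

\begin{lemma}[One Walk]\label{lem:walk}
For $d\ge0$ and $N\ge18^r$,
\[
 \sum_{\sigma\in\cS_r}d^{\,a(\sigma)}N^{-t(\sigma)}\le2\cdot50^r(d+r)^r.
\]
\end{lemma}
\begin{proof}
We count the shapes with $a$ edges and excess $t$, and hence $v=a+1-t$
vertices. Consider the multigraph traced by the whole walk. The edges by which
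new vertices are first reached form a spanning tree. Each of the other $t$
edges closes one cycle with this tree, and every edge that is not a bridge lies
on one of these $t$ cycles. So at most $2t$ non-bridges meet any vertex. The
crossings of a bridge alternate between \emph{outward} (away from the side
containing the start) and \emph{inward}. The first is outward and the last is
inward.

Record the set of names of the bridges, in at most $2^r$ ways. Record which of
the five types below each step has, in at most $5^{2r}$ ways. Here \emph{old}
means seen earlier in the walk. Given these records and the preceding steps, we
count the choices for the next step.
\begin{enumerate}
\item \emph{New edge to a new vertex.} Both take the next unused names, so
there is one choice.
\item \emph{New edge to an old vertex.} There are exactly $t$ such steps. If
$t\ge1$, each has at most $v\le a\le r$ choices.
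\item \emph{Old non-bridge.} There are at most $2t$ choices.
\item \emph{Old bridge, inward.} This must be the edge by which the current
vertex was first reached, so there is one choice.
\item \emph{Old bridge, outward.} There are at most $a\le r$ choices. A bridge
used $\mu$ times accounts for $\mu/2-1$ such steps. The quantity $\mu/2-1$ is
nonnegative for every edge, and its sum over all edges is $r-a$. So there are
at most $r-a$ such steps.
\end{enumerate}
The number of shapes is thus at most $50^r\,r^t\,(2t+1)^{2r}\,r^{r-a}$. Since
$2t+1\le3^t$, the sum in the lemma is at most
\[
 50^r\sum_{a=1}^rd^{\,a}r^{r-a}\ \sum_{t\ge0}\Big(\frac{r\,9^r}N\Big)^t.
\]
The first sum is at most $(d+r)^r$. The second is at most $2$, because
$r9^r/N\le r2^{-r}\le1/2$.
\end{proof}

\begin{lemma}[Two Walks]\label{lem:kron}
Let $P_1,\dots,P_m,Q_1,\dots,Q_m$ be real $N\times N$ random matrices. Suppose
that all their entries are mutually independent, with mean zero, absolute value
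at most $1$, and variance at most $p$. Let $W=\sum_cP_c\otimes Q_c$ and
$d=pN\sqrt m$. If $N\ge18^r$, then
\[
 \E\norm W^{2r}\le\big(2N\cdot50^r(d+r)^r\big)^2.
\]
\end{lemma}
\begin{proof}
Take the bipartite multigraph with $N$ vertices on each side that has, for
every color $c\in[m]$, one edge $(c,i,j)$ between each left vertex $i$ and each
right vertex $j$. For a closed walk $\gamma$ of length $2r$ starting on the
left, let $P_\gamma$ be the product of the entries $P_c[i,j]$ along its steps.
Define $Q_\gamma$ in the same way. The trace of a Kronecker product is the
product of the traces, so
\begin{align*}
 \E\norm W^{2r}\le\E\Tr\big((WW^\top)^r\big)
 &=\sum_{c_1,\dots,c_{2r}}
   \E\Tr\big(P_{c_1}P_{c_2}^\top\cdots P_{c_{2r}}^\top\big)\;
   \E\Tr\big(Q_{c_1}Q_{c_2}^\top\cdots Q_{c_{2r}}^\top\big)\\
 &=\sum_{(\gamma,\gamma')}\E P_\gamma\;\E Q_{\gamma'},
\end{align*}
where the last sum runs over pairs of walks with the same sequence of colors.

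If $\gamma$ uses some edge exactly once, then $\E P_\gamma=0$. Otherwise its
shape $\sigma$ lies in $\cS_r$, and $|\E P_\gamma|\le p^{a(\sigma)}$, since
$\E|P_c[i,j]|^\mu\le p$ for all $\mu\ge2$. The same holds for $Q_{\gamma'}$.

Now fix the shapes $\sigma,\sigma'\in\cS_r$ of the two walks. The pair is
determined by its vertices and by the common sequence of colors. The vertices
have at most $N^{v(\sigma)+v(\sigma')}$ choices. The sequence of colors is
determined by the colors of the $a(\sigma)$ distinct edges of $\gamma$. It is
equally determined by those of the $a(\sigma')$ distinct edges of $\gamma'$. So
its number of choices is at most
\begin{equation}\label{eq:colors}
 m^{\min\{a(\sigma),\,a(\sigma')\}}
 \le(\sqrt m)^{a(\sigma)}\,(\sqrt m)^{a(\sigma')}.
\end{equation}
The sum over $\sigma$ and $\sigma'$ now factors:
\[
 \E\norm W^{2r}
 \le\Big(\sum_{\sigma\in\cS_r}N^{v(\sigma)}(p\sqrt m)^{a(\sigma)}\Big)^2
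 =\Big(N\sum_{\sigma\in\cS_r}d^{\,a(\sigma)}N^{-t(\sigma)}\Big)^2.
\]
Lemma~\ref{lem:walk} gives the claimed bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
We decouple $M$ by the usual random partition \cite[Section 6.1]{Ver18}. Put
each $\ell$-set into a family $R$ with probability $1/2$, independently of the
other sets and of $H$. Split $A_c=P_c+Q_c$, where $P_c$ keeps the terms
$\xi_eU_e$ with $e\in R$, and let $W_R=\sum_cP_c\otimes Q_c$. The event that
$e\in R$ and $e'\notin R$ has probability $1/4$ if $e\ne e'$, and is impossible
if $e=e'$. Hence $M=4\,\E_RW_R$.

Take $r=\lfloor\log_{18}N\rfloor\ge1$. Then $18^r\le N\le18^{2r}$, and so
$2N\le648^r$. Lemma~\ref{lem:kron} applies to $W_R$ for every fixed $R$. By
Jensen's inequality,
\[
 \E\norm M^{2r}\le4^{2r}\,\E_R\,\E_H\norm{W_R}^{2r}\le\big(C(d+r)\big)^{2r},
 \qquad C=4\cdot648\cdot50.
\]
By Markov's inequality, $\norm M\le18\,C(d+r)$ except with probability at most
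$18^{-2r}\le1/N$.

For $\Delta$, fix $i,j$ and let $Y=\sum_cA_c[i,j]^2$. This is a sum of $m$
independent variables in $[0,1]$, each of mean at most $p$. Since $2^y\le1+y$
on $[0,1]$, we have $\E\,2^Y\le(1+p)^m\le4^{pm}$. By Markov's inequality,
$Y>2pm+3\log_2N$ with probability at most $N^{-3}$. A union bound over the
$N^2$ pairs gives $\Delta\le2pm+3\log_2N$ except with probability at most
$1/N$. Since $pm\le d$ and $r\le\log N$, adding the two bounds proves the
proposition.
\end{proof}

\end{document}
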